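\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathtools,geometry,booktabs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\def\E{\mathop{{}\mathbb{E}}}
\def\sw{\mathsf{SW}}
\def\opt{\mathsf{OPT}}
\def\sep{\mathsf{SEP}}
\def\rent{\mathsf{rent}}
\def\low{\mathsf{low}}
\def\upp{\mathsf{up}}
\def\mcI{\mathcal{I}}
\DeclareMathOperator{\poly}{poly}

\title{The Approximability of Contracts with\\ Cooperating Principals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Principals who hire the same agent for independent tasks can earn up to $n$ times more with a joint contract than with separate ones, where $n$ is the number of actions per task. Bhaskar, Pyne, and Saxena recently proved this, and showed that the exact optimum is $\mathrm{NP}$-hard to compute. We determine, up to a constant factor, how much of this gain an efficient algorithm can guarantee.

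We show that the best polynomial-time approximation ratio is $\Theta(n)$, unless $\mathrm{P}=\mathrm{NP}$. Ratio $n$ needs no cooperation, and for every fixed $n\ge 11$ it is $\mathrm{NP}$-hard to achieve ratio $\lfloor (n-1)/5\rfloor-\epsilon$, even when every task has two outcomes. In fact, it is hard to tell whether cooperation yields almost the entire social welfare or almost no gain. When $n$ is part of the input, the problem with $k$ principals is also hard to approximate within $k^{1/2-\epsilon}$.

The hardness relies on actions that increase the reward while decreasing the welfare. If in every task some welfare-maximizing action also maximizes the expected reward, then an explicit product contract leaves the agent no more than the welfare of one task, and the optimal contract admits a polynomial-time approximation scheme. For arbitrary instances with normalized rewards, we give an additive approximation scheme.
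\end{abstract}

\section{Introduction}
\label{sec:intro}

In the hidden-action model of contract theory \cite{Hol79,GH83}, an agent (he) chooses a costly action on behalf of a principal (she). She sees only a random outcome, and commits in advance to a non-negative payment for each outcome. As she cannot fine the agent, she typically has to leave him a share of the welfare, called his rent. With $n$ actions, her utility can be as small as a $1/n$ fraction of the welfare \cite{DRT19}.

When several principals hire the same agent, they can reduce this rent by making the payment for one task depend on the outcomes of the others. Bhaskar, Pyne, and Saxena \cite{BPS26} formalized this as contract design with \emph{cooperating principals}. There are $k$ independent instances, the agent picks an action in each, rewards and costs add up, and one joint contract is chosen to maximize the total utility of the principals. Equivalently, one principal delegates $k$ independent tasks. This is the contract design counterpart of selling independent items to an additive buyer.

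They showed that cooperation can increase the total utility by a factor of almost $n$, and that computing the optimum is $\mathrm{NP}$-hard. Their reduction has an exponentially small gap, so it leaves open every possibility between an approximation scheme and the factor $n$ obtained by not cooperating. For an additive buyer, exact optimization is also hard \cite{DDT14}, and yet simple mechanisms give a constant-factor approximation \cite{BILW20}. Can cooperating principals likewise compute a contract that is within a constant factor of optimal?

\subsection{Our Contributions}
\label{sec:intro:contribution}

\paragraph{The hardness of cooperation.} Our main result is that they cannot. In the worst case, no efficient algorithm improves on separate contracts by more than a constant factor.

\begin{theorem}[Informal; formal version in Theorem~\ref{thm:main}]
\label{thm:main-informal}
For every fixed $n\ge 11$ and $\epsilon>0$, it is $\mathrm{NP}$-hard to approximate the optimal joint contract within a factor of $\lfloor (n-1)/5\rfloor-\epsilon$, even if each principal has at most $n$ actions and two outcomes.
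\end{theorem}

The instances in the reduction are at the two extremes. Either the principals can extract almost the entire social welfare, or no joint contract earns noticeably more than separate contracts. The result does not depend on how contracts are represented, as it is hard even to name the joint action that a good contract implements. We also rule out guarantees that are polylogarithmic in the number of principals or in the input length.

\begin{theorem}[Informal; formal version in Theorem~\ref{thm:poly}]
\label{thm:poly-informal}
When the number of actions is part of the input, it is $\mathrm{NP}$-hard to approximate the optimal joint contract for $k$ principals within $k^{1/2-\epsilon}$, even with two outcomes each.
\end{theorem}

The difficulty in proving these theorems is that the input contains no relation between the principals. It is a list of unrelated tables, with no evident place to write down a graph. We create a graph out of the agent's deviations. With two outcomes, a joint contract is a multi-affine polynomial in the success probabilities. We give each principal a few wasteful actions at chosen scales. These are never played, but they force every monomial with a large coefficient to be a \emph{clique} of a prescribed graph. At the same time, extracting the welfare of a task requires a monomial of high degree with a large coefficient. Contract design then becomes the problem of buying a cheap set of vertices that contains many large cliques, to which we reduce Label Cover.

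\paragraph{The power of product contracts.} The wasteful actions above raise the expected reward beyond its efficient level. We show that the hardness requires such actions. Call an instance \emph{aligned} if some action maximizes both the welfare and the expected reward. A work-or-shirk task in which working is efficient is aligned. So are the instances that \cite{BPS26} use for their factor-$n$ gain and for their $\mathrm{NP}$-hardness result.

\begin{theorem}[Informal; formal version in Theorems~\ref{thm:product} and~\ref{thm:ptas}]
\label{thm:aligned-informal}
For aligned instances, a payment proportional to the product of the rewards gives the principals the social welfare of all tasks but one. Moreover, the optimal joint contract admits a polynomial-time approximation scheme.
\end{theorem}

The instances may be non-identical, with any number of actions and outcomes. For $k$ identical aligned instances, the principals get a $1-1/k$ fraction of the welfare. In comparison, the bound $1-O(\sqrt{\log k/k})$ of \cite{BPS26} needs no alignment, but its constant depends on the instance.

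\paragraph{Additive approximation.} In the hard instances, the optimal utility is tiny compared to the rewards. Our last result shows that this ratio must indeed tend to zero.

\begin{theorem}[Informal; formal version in Theorem~\ref{thm:additive}]
\label{thm:additive-informal}
For arbitrary instances whose total reward lies in $[0,1]$, and every fixed $\epsilon>0$, a joint contract within an additive $\epsilon$ of the optimum can be computed in polynomial time.
\end{theorem}

\subsection{Related Work}

\paragraph{Cooperating principals and multitask contracts.} The closest work is \cite{BPS26}, whose model we use. Besides the results above, it gives an exact polynomial-time algorithm for identical instances of constant size. The study of multitask contracts goes back to \cite{HM91}. Laux \cite{Lau01} showed that joining identical work-or-shirk tasks lowers the rent, using a contract that pays only when all tasks succeed; see also \cite{BG09}. Our product contract generalizes that contract.

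Saig, Talgam-Cohen, and Tolkowsky \cite{STT26} study tasks with two actions and two outcomes, where the goal is to induce effort on every task. For independent tasks, they minimize the expected payment exactly and the largest payment up to a constant factor. They show inapproximability for dependent tasks, and under a cap on payments, where feasibility is already hard. Our lower bounds concern utility maximization with independent tasks and no cap.

\paragraph{Hardness of approximation in contract design.} Constant-factor approximations have been ruled out when one action controls many outcome coordinates \cite{DRT21}, when the agent has a private type \cite{CMG21}, and when the reward is a submodular function of a set of actions \cite{EFS24}. In each case, the input has a component that ties different coordinates together and can carry the combinatorial problem. The present model has none.

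\paragraph{Techniques.} One of our two gadgets extends the equal-revenue instance of \cite{DRT19}, a version of which is also used in \cite{BPS26}. The use of many provers, who all agree in one case and almost never agree in the other, follows Feige \cite{Fei98}. For Theorem~\ref{thm:poly-informal}, we use the known encoding of independent set as coverage minus cost; see \cite{FIMN09}. The additive scheme uses the method of \cite{DRT21} for turning approximate incentives into exact ones.

\paragraph{Open questions.} Our upper and lower bounds on the approximation ratio differ by a factor of about $5$. We do not know whether an approximation scheme exists for $n\le 10$, or whether aligned instances admit a fully polynomial one.

\section{Model and Preliminaries}
\label{sec:prelim}

Principal $i\in[k]$ has an instance $\mcI_i$ with at most $n$ actions and at most $m$ outcomes. Each action $a$ has a cost $c_i(a)\ge 0$ and a distribution over outcomes, and some action has cost $0$. Each outcome $o$ has a reward $r_{i,o}\ge0$. We write $R_i(a)$ for the expected reward of $a$, and $w_i(a)=R_i(a)-c_i(a)$ for its welfare. All numbers are rationals written in binary, and $L$ is the total input length.

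In the joint instance $\mcI=\mcI_1\otimes\dots\otimes\mcI_k$, the agent picks a joint action $A=(a_1,\dots,a_k)$, and the coordinates of the joint outcome $O=(o_1,\dots,o_k)$ are drawn independently. The quantities $r_O$, $R(A)$, $c(A)$, and $w(A)$ are the sums over the principals. An empty product of instances has one free action and one outcome of reward $0$.

\paragraph{Contracts.} A contract $t$ assigns a payment $t_O\ge0$ to every joint outcome. It \emph{implements} $A$ if $A$ maximizes the agent's utility $\E_A[t]-c(A)$. This maximum is the \emph{rent} of $t$, and it is non-negative. The principals receive $R(A)-\E_A[t]$, and ties are broken in their favor. Let $\pi(A)$ be their largest utility from implementing $A$, with $\pi(A)=-\infty$ if $A$ cannot be implemented. Define
\[
\opt=\max_A\pi(A),\qquad \sw=\max_A w(A),\qquad \sep=\sum_{i=1}^k\opt(\mcI_i).
\]
For an explicitly given instance, the cheapest contract implementing an action is the solution of a linear program. Thus separate contracts achieving $\sep$ can be computed in polynomial time, and they give an $n$-approximation.

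\begin{proposition}[\cite{DRT19,BPS26}]
\label{prop:sep}
Every joint instance satisfies $\sep\le\opt\le\sw\le n\cdot\sep$.
\end{proposition}

\paragraph{Approximation algorithms.} A contract has exponentially many entries. To make our lower bounds independent of its representation, we ask for very little. A \emph{$\rho$-approximation} is a polynomial-time algorithm that outputs either a number in $[\opt/\rho,\opt]$ or a joint action $A$ with $\pi(A)\ge\opt/\rho$. Our own algorithms output contracts of polynomial description length whose payments can be evaluated in polynomial time.

We will also use the following lemma, whose short proof we include.

\begin{lemma}[\cite{DRT21}]
\label{lem:deltaic}
Suppose that under $t$, the agent's utility from $A$ is within $\delta$ of his maximum. For every $\alpha\in(0,1)$, the contract $(1-\alpha)t+\alpha r$ gives the principals at least $(1-\alpha)\big(\E_A[r-t]-\delta/\alpha\big)$.
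\end{lemma}
\begin{proof}
The new contract adds $\alpha\E_B[r-t]$ to the agent's utility from each $B$. Hence any best response $B$ to it has $\E_B[r-t]\ge\E_A[r-t]-\delta/\alpha$. The principals receive $(1-\alpha)\E_B[r-t]$.
\end{proof}

\section{The Hardness of Cooperation}
\label{sec:hardness}

This section proves the following two theorems.

\begin{theorem}
\label{thm:main}
Fix an integer $J\ge2$ and $\epsilon\in(0,1/3)$. For joint instances with $m=2$, $n\le 5J+1$, and $\sep\ge\sw/J>0$, it is $\mathrm{NP}$-hard to distinguish between
\[
\opt\ge(1-\epsilon)\cdot\sw\qquad\text{and}\qquad\opt\le(1+\epsilon)\cdot\sw/J .
\]
Unless $\mathrm{P}=\mathrm{NP}$, these instances have no $\rho$-approximation for any constant $\rho<J$.
\end{theorem}

\begin{theorem}
\label{thm:poly}
Unless $\mathrm{P}=\mathrm{NP}$, joint instances with $m=2$ have no $k^{1/2-\epsilon}$-approximation for any $\epsilon>0$, and no $L^{c}$-approximation for some absolute constant $c>0$.
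\end{theorem}

Section~\ref{sec:networks} defines an intermediate graph problem. Sections~\ref{sec:construction} to~\ref{sec:soundness} reduce it to contract design, and Sections~\ref{sec:labelcover} and~\ref{sec:indset} deduce the two theorems.

\subsection{Supply Networks and Codes}
\label{sec:networks}

A \emph{code} for a graph $G$ assigns to each vertex $i$ a finite set $\mathcal C_i$ of pairs $(x,d)$ of positive integers, such that the following hold.
\begin{enumerate}
\item[(C1)] If $T$ is a non-empty clique and $(x_i,d_i)\in\mathcal C_i$ for each $i\in T$, then $\sum_{i\in T}x_i<\max_{i\in T}d_i$.
\item[(C2)] If $i\neq j$ are non-adjacent, then $x+x'>\max\{d,d'\}$ for some $(x,d)\in\mathcal C_i$ and $(x',d')\in\mathcal C_j$.
\end{enumerate}
The \emph{width} of the code is $\max_i|\mathcal C_i|$, and its \emph{height} is the largest integer in it. The width will govern the number of actions, and the height their bit-complexity.

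A \emph{supply network} is a graph $G$ together with a code. Its $k$ vertices are divided into \emph{suppliers} $U$ and \emph{customers} $V$, and no two customers are adjacent. It comes with an integer $J\ge2$, a threshold $\kappa\in\{0,2\}$, and a rational price $\gamma_u\in[0,Jk]$ for each supplier. Set
\[
K=\kappa(J-1)+1 .
\]
For $S\subseteq U$, let $\gamma(S)=\sum_{u\in S}\gamma_u$. For a customer $v$, let $\omega_v(S)$ be the size of the largest clique among the neighbors of $v$ in $S$. Define
\begin{align*}
\low(S)&=J\cdot|\{v:\omega_v(S)\ge K\}|-\gamma(S),\\
\upp(S)&=J\cdot|\{v:\omega_v(S)>\kappa\}|+|\{v:\omega_v(S)\le\kappa\}|-\gamma(S)+1 .
\end{align*}
Thus a customer is worth $J$ if the purchased suppliers give her a $K$-clique, and at most $1$ if they give her no clique larger than $\kappa$.

\begin{theorem}
\label{thm:reduction}
Given a supply network whose code has width $\nu$, one can construct a joint instance with $k$ principals, $m=2$, $n\le J+2+\nu$, $\sw=J|V|$, and $\sep\ge|V|$, such that:
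\begin{enumerate}
\item $\opt\ge\low(S)$ for every $S\subseteq U$.
\item Every joint action $A$ with $\pi(A)\ge0$ satisfies $\pi(A)\le\upp(S_A)$, for a set $S_A\subseteq U$ that can be read off from $A$.
\end{enumerate}
The construction takes time polynomial in the size of the network, in $J$, and in the height.
\end{theorem}

\subsection{The Construction}
\label{sec:construction}

We use the parameters
\[
D=4Jk^2,\quad F=2kD,\quad M=2^{k+2}kF,\quad \theta=M^{-J},\quad H=M\theta^{-\kappa},\quad \beta=M\theta^{-k}.
\]
Since $JK\ge(\kappa J+1)(J-1)$, they satisfy
\begin{equation}
\label{eq:amplify}
\theta^{-K}\ge H^{J-1}.
\end{equation}
There is one principal for each vertex. Each action is specified by an \emph{intensity} $y$ and a welfare $w$, as listed in Table~\ref{tab:actions}. We call the actions in the first two rows \emph{ordinary}. We let $S_A$ be the set of suppliers whose action in $A$ is to work.

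\begin{table}[h]
\centering
\begin{tabular}{lcc@{\hspace{1.2cm}}lcc}
\toprule
\multicolumn{3}{c}{Supplier $u$} & \multicolumn{3}{c}{Customer $v$}\\
Action & $y$ & $w$ & Action & $y$ & $w$\\
\midrule
idle & $0$ & $0$ & idle (level $0$) & $0$ & $0$\\
work & $1$ & $-\gamma_u$ & level $j\in[J]$ & $H^{j-J}$ & $j$\\
\midrule
mild & $1+\theta$ & $-D$ & mild & $2$ & $-D$\\
strong & $2$ & $-\beta$ & & & \\
coded, $(x,d)\in\mathcal C_u$ & $1+\beta^x$ & $-\beta^d$ & coded, $(x,d)\in\mathcal C_v$ & $1+\beta^x$ & $-\beta^d$\\
\bottomrule
\end{tabular}
\caption{The instances of Theorem~\ref{thm:reduction}.}
\label{tab:actions}
\end{table}

Let $Y$ be the largest intensity of any action, and let $\Gamma=\beta Y^kH^J$. Every instance has two outcomes: success, with reward $\Gamma$, and failure, with reward $0$. The action $(y,w)$ succeeds with probability $y/Y$ and costs $\Gamma y/Y-w$, so its welfare is indeed $w$. Idling is free. All costs are non-negative, because $w>0$ implies $\Gamma y/Y\ge\beta H\ge J\ge w$. The bit-complexity of every number is polynomial in the stated parameters.

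Clearly $n\le J+2+\nu$ and $\sw=J|V|$. A customer acting alone can pay $\Gamma-YH^{J-1}$ on success. The agent's utility from $(y,w)$ is then $w-yH^{J-1}$, which is at most $0$, with equality at level $1$. This earns her $1$, so $\sep\ge|V|$.

\paragraph{Contracts as polynomials.} For a contract $t$ and $y\in[0,Y]^k$, let $s(y)$ be the expectation of $r_O-t_O$ when each principal $i$ succeeds independently with probability $y_i/Y$. We call $s$ the \emph{share polynomial} of $t$. It is multi-affine, that is, of degree at most one in each variable. If a joint action $B$ has intensities $y(B)$, then it gives utility
\[
s(y(B))\ \text{ to the principals,}\qquad\text{and}\qquad w(B)-s(y(B))\ \text{ to the agent.}
\]
As payments are non-negative, $s(0)\le0$. Conversely, let $s$ be multi-affine with $s(0)=0$ and $s\le\Gamma$ on $\{0,Y\}^k$. Viewing $O$ as the $0/1$ vector of successes, $t_O=r_O-s(Y\cdot O)$ is then a non-negative contract whose share polynomial is $s$.

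\subsection{Large Cliques Extract the Welfare}
\label{sec:completeness}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}, part 1]
Fix $S$ and let $V'=\{v:\omega_v(S)\ge K\}$. For each $v\in V'$, choose a clique $Q_v\subseteq S$ consisting of $K$ neighbors of $v$. Define
\begin{align*}
s_v(y)&=y_v\Bigg(\prod_{u\in Q_v}\Big(1+\frac{1-y_u}{\theta}\Big)-1\Bigg)+J\Bigg(1-\prod_{u\in Q_v}(1-y_u)\Bigg),\\
s(y)&=\sum_{v\in V'}s_v(y)-\sum_{u\in S}\gamma_uy_u .
\end{align*}
This polynomial is multi-affine and $s(0)=0$.

We first bound its size. For $y\ge0$, let $X_i=\max\{1,y_i-1\}$, so that $|1-y_i|\le X_i$ and $y_i\le2X_i$. Let $X(y)\ge1$ be the maximum of $\prod_{i\in T}X_i$ over all cliques $T$. As $Q_v\cup\{v\}$ is a clique, we have $|s_v(y)|\le\big(4(2/\theta)^k+2J\big)X(y)$. Therefore
\begin{equation}
\label{eq:size}
Jk+|s(y)|\le\big(4k(2/\theta)^k+3Jk+2Jk^2\big)\cdot X(y)\le\beta\cdot X(y).
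\end{equation}
In particular, $s\le\beta Y^k\le\Gamma$ on $\{0,Y\}^k$, so $s$ is the share polynomial of a contract.

Let $A$ be the joint action in which the suppliers in $S$ work, the other suppliers idle, and all customers are at level $J$. Under $A$, each $s_v$ equals $J$. So the principals get $\low(S)$ and the agent gets $J|V\setminus V'|\ge0$. It remains to show that no joint action $B$ gives him more. Write $y=y(B)$.

\emph{Case 1: all actions in $B$ are ordinary.} Let $v\in V'$, and let $w_v$ be the welfare of her action. If some supplier in $Q_v$ works, then the first term of $s_v$ is non-negative and the second equals $J$, so $s_v(y)\ge w_v$. If they all idle, then by \eqref{eq:amplify},
\[
s_v(y)=y_v\big((1+1/\theta)^K-1\big)\ge y_vH^{J-1}\ge w_v ,
\]
where the last step uses $H^{j-1}\ge j$. Each supplier contributes at most $0$ to the agent's utility. Hence he gets at most $J|V\setminus V'|$.

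\emph{Case 2: $B$ has a mild action, but no strong or coded action.} Every supplier has $y_u\in[0,1+\theta]$. So the first product in $s_v$ is non-negative and the second is at most $1$, which gives $s_v(y)\ge-y_v\ge-2$. The agent gets at most $Jk-D+2k+2Jk^2\le0$.

\emph{Case 3: $B$ has a strong action, but no coded action.} Here $X(y)=1$ and $w(B)\le Jk-\beta$. By \eqref{eq:size}, the agent gets at most $0$.

\emph{Case 4: $B$ has a coded action.} Let $d$ be the largest second coordinate among the coded actions of $B$, so that $w(B)\le Jk-\beta^d$. We have $X_i=\beta^x$ for a coded action with first coordinate $x$, and $X_i=1$ for all other actions. Applying (C1) to the members of a clique that have coded actions gives $X(y)\le\beta^{d-1}$. By \eqref{eq:size}, the agent again gets at most $0$.
\end{proof}

\subsection{No Contract Does Well Without Large Cliques}
\label{sec:soundness}

We now bound the utility of an arbitrary contract. The incentive constraints bound the share polynomial only from below. The following standard fact turns this into two-sided bounds on its coefficients. We write $z^T=\prod_{i\in T}z_i$.

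\begin{lemma}
\label{lem:fourier}
If $g(z)=\sum_Tg_Tz^T$ is at least $-b$ at every point with coordinates $\pm1$, then $|g_T|\le g_\emptyset+b$ for all $T\ne\emptyset$.
\end{lemma}
\begin{proof}
For a uniformly random such point, $|g_T|=|\E[(g(z)+b)z^T]|\le\E[g(z)+b]=g_\emptyset+b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}, part 2]
Let $s$ be the share polynomial of a contract that implements $A$ with utility $\pi=\pi(A)\ge0$. As the rent is non-negative, $w(A)\ge0$. Every non-ordinary action has welfare less than $-Jk$, so all actions in $A$ are ordinary.

Let $S=S_A$, let $P$ be the set of principals that do not idle in $A$, and let $\bar y_i\in(0,1]$ be their intensities. We center the share polynomial at $A$ by defining
\[
f(z)=s(y)-\pi,\qquad\text{where } y_i=\bar y_i(1+z_i)\text{ for }i\in P\text{, and } y_i=0\text{ for }i\notin P .
\]
Write $f(z)=\sum_{T\subseteq P}f_Tz^T$. The point $z=0$ corresponds to $A$, so $f_\emptyset=0$. The point $z=-\mathbf 1$ corresponds to idling everywhere, so $f(-\mathbf 1)\le-\pi$.

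Suppose the agent idles outside $P$ and plays an independent lottery over actions for each $i\in P$, with mean intensity $\bar y_i(1+z_i)$. Let $\bar w$ be the resulting expected welfare. Averaging his incentive constraints, and using that $s$ is multi-affine, we get
\begin{equation}
\label{eq:ic}
f(z)\ \ge\ \bar w-w(A)\ \ge\ \bar w-Jk .
\end{equation}

\begin{claim}
\label{clm:coeff}
For all $T\subseteq P$, we have $|f_T|\le F\theta^{-|T\cap U|}$. Consequently, $\sum_T|f_T|\le\beta/4$.
\end{claim}
\begin{proof}
Take any point with $z_u=\pm\theta$ for the suppliers and $z_v=\pm1$ for the customers. Each of its intensities is the mean of a lottery between the idle and mild actions. By \eqref{eq:ic}, $f(z)\ge-kD-Jk\ge-F$. Now rescale the supplier variables by $\theta$ and apply Lemma~\ref{lem:fourier}. The sum is at most $2^kF\theta^{-k}\le\beta/4$.
\end{proof}

The next claim is where the graph enters. It shows that a monomial containing a non-edge obeys essentially the bound for degree two, whatever its actual degree.

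\begin{claim}
\label{clm:conflict}
Let $i,j\in P$ be distinct and non-adjacent. Then $\partial_i\partial_jf\ge-1$ on $[-1,1]^P$, and $|f_T|\le2F\theta^{-2}$ for all $T\supseteq\{i,j\}$.
\end{claim}
\begin{proof}
Fix the coordinates other than $i$ and $j$ in $[-1,1]$. They correspond to intensities in $[0,2]$, so each is realized by a lottery over actions of welfare at least $-\beta$. Write
\[
f=g_0+z_ig_i+z_jg_j+z_iz_jg,\qquad\text{where } g=\partial_i\partial_jf .
\]
By Claim~\ref{clm:coeff}, $|g_0|+|g_i|+|g_j|\le\beta/4$. For $i$ and $j$, let the agent play the coded actions $(x,d)$ and $(x',d')$ given by (C2). Since $\bar y_i,\bar y_j\le1$, these have $z_i\ge\beta^x$ and $z_j\ge\beta^{x'}$. Thus $z_i,z_j\ge\beta$ and $z_iz_j\ge\beta^{1+\max\{d,d'\}}$. By \eqref{eq:ic}, $f\ge-\beta^d-\beta^{d'}-2k\beta$ at this point. Dividing by $z_iz_j$ gives
\[
g\ \ge\ -\frac{\beta^d+\beta^{d'}+2k\beta}{z_iz_j}-\frac{\beta/4}{\min\{z_i,z_j\}}\ \ge\ -\frac{2+2k}{\beta}-\frac14\ \ge\ -1 .
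\]
This proves the first statement. The coefficients of $\partial_i\partial_jf$ are the numbers $f_T$ with $T\supseteq\{i,j\}$, and its constant term is $f_{\{i,j\}}$. Lemma~\ref{lem:fourier} and Claim~\ref{clm:coeff} now give $|f_T|\le|f_{\{i,j\}}|+1\le2F\theta^{-2}$.
\end{proof}

Call a customer $v$ \emph{unserved} if $\omega_v(S)\le\kappa$.

\begin{claim}
\label{clm:slope}
If $v\in P$ is an unserved customer, then $\partial_vf\le H/k$ on $[-1,0]^P$.
\end{claim}
\begin{proof}
Given $z\in[-1,0]^P$, raise to $0$, one at a time, every coordinate $i\ne v$ that is not adjacent to $v$. Call the result $z'$. By Claim~\ref{clm:conflict}, each step decreases $\partial_vf$ by at most $1$. Hence
\[
\partial_vf(z)\ \le\ k+\partial_vf(z')\ \le\ k+\sum_{Q}|f_{Q\cup\{v\}}| ,
\]
where $Q$ ranges over the sets of neighbors of $v$ in $S$. If $Q$ is a clique, then $|Q|\le\kappa$, and its term is at most $F\theta^{-\kappa}$ by Claim~\ref{clm:coeff}. If $Q$ is not a clique, then $\omega_v(S)\geq 1$, which forces $\kappa=2$. Its term is then at most $2F\theta^{-\kappa}$ by Claim~\ref{clm:conflict}. The total is at most $k+2^{k+1}F\theta^{-\kappa}\le H/k$.
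\end{proof}

To finish, consider the deviation $B$ in which each unserved customer in $P$ drops by one level and every other principal idles. The corresponding point $z$ has $z_v\in\{-1,-1+1/H\}$ for the unserved customers, and $-1$ elsewhere. By Claim~\ref{clm:slope},
\[
f(z)\le f(-\mathbf 1)+k\cdot\frac1H\cdot\frac Hk\le1-\pi .
\]
Together with \eqref{eq:ic}, this gives $\pi\le1+w(A)-w(B)$. In the difference $w(A)-w(B)$, each unserved customer contributes at most $1$, each other customer at most $J$, and the suppliers exactly $-\gamma(S)$. Thus $\pi\le\upp(S)$.
\end{proof}

\subsection{Hardness Linear in the Number of Actions}
\label{sec:labelcover}

We need codes whose width does not grow with the graph. They exist when adjacency is defined by equality tests.

\begin{lemma}
\label{lem:keys}
Let the vertices of $G$ be divided into classes $0,\dots,K$. Suppose that for each pair of distinct classes, every vertex in either class has a key in $[q]$. Suppose that two vertices are adjacent exactly when they lie in different classes and have the same key for that pair of classes. Then $G$ has an efficiently computable code of width at most $2K+1$ and height at most $(2q+2)(6Kq)^{(K+1)^2}$.
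\end{lemma}
\begin{proof}
Number the ordered pairs of classes $(h,l)$, including those with $h=l$, by $e=1,\dots,(K+1)^2$. Let $g_e=(6Kq)^e$ and $d_e=(2q+1)g_e+g_e/2$. For the pair $(h,l)$ numbered $e$, add the following to the code.
\begin{itemize}
\item If $h=l$, every vertex of class $h$ receives $\big((q+1)g_e,\,d_e\big)$.
\item If $h\ne l$, a vertex of class $h$ with key $\lambda$ for $\{h,l\}$ receives $\big((q+\lambda)g_e,\,d_e\big)$, and a vertex of class $l$ with key $\lambda'$ receives $\big((q+1-\lambda')g_e,\,d_e\big)$.
\end{itemize}
Every vertex receives $2K+1$ pairs, and the first coordinates with index $e$ lie in $[g_e,2qg_e]$.

For (C2), two non-adjacent vertices either share a class $h$, or lie in classes $h$ and $l$ with keys $\lambda>\lambda'$. Take the index $e$ of $(h,h)$ in the first case and of $(h,l)$ in the second. The two first coordinates sum to at least $(2q+2)g_e>d_e$.

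For (C1), note that a clique has at most one vertex per class. Let $e$ be the largest index among the chosen pairs. It is used either by one vertex or by two vertices with equal keys, and these contribute at most $(2q+1)g_e$. The at most $K$ other vertices contribute at most $2Kqg_{e-1}=g_e/3$. The sum is less than $d_e$.
\end{proof}

A \textsc{Label Cover} instance is a bipartite graph with edge set $E$, an alphabet $\Sigma$, and a relation on $\Sigma\times\Sigma$ for each edge. A labeling of the vertices satisfies an edge if the labels of its endpoints are in its relation. We use the following consequence of the PCP theorem and parallel repetition.

\begin{theorem}[\cite{AS98,ALMSS98,Raz98}]
\label{thm:lc}
For every $\sigma>0$, there is an alphabet $\Sigma$ for which it is $\mathrm{NP}$-hard to distinguish instances where some labeling satisfies all edges from instances where every labeling satisfies at most a $\sigma$ fraction of the edges.
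\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\epsilon$ is rational. Take $\kappa=2$, so that $K=2J-1\ge3$, and set
\[
\eta=\frac{\epsilon}{K},\qquad \ell=\Big\lceil\frac{4J^2}{\eta\epsilon}\Big\rceil,\qquad\sigma=\frac{\epsilon}{4JK^3\ell^2}.
\]
Start from an instance given by Theorem~\ref{thm:lc}. By taking disjoint copies, assume $|E|\ge2/\epsilon$.

\paragraph{The network.} A customer is a tuple $v=(e_\tau)_\tau$ with one edge $e_\tau\in E$ for each three-element set $\tau\subseteq[K]$. All such tuples are customers, and they form class $0$. For $h\in[K]$, the \emph{question of $v$ to $h$} has one entry for each $\tau\ni h$. This entry is
\begin{itemize}
\item the left endpoint of $e_\tau$, if $h$ is the smallest element of $\tau$;
\item the right endpoint of $e_\tau$, if $h$ is the middle element;
\item the edge $e_\tau$ itself, if $h$ is the largest element.
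\end{itemize}
An \emph{answer} to a question gives a label for each entry that is a vertex, and a satisfying pair of labels for each entry that is an edge. Class $h$ has one supplier for each question to $h$ and each answer to that question.

For the classes $\{0,h\}$, the key of a customer is her question to $h$, and the key of a supplier is her own question. For the classes $\{h,l\}$ with $1\le h<l$, the key is a list with one label for each $\tau$ that contains $h$ and has largest element $l$. It is the label that the answer gives, in entry $\tau$, to the left endpoint if $h=\min\tau$, and to the right endpoint otherwise. Define adjacency as in Lemma~\ref{lem:keys}.

The price of a supplier is $\eta$ times the number of customers adjacent to her. If $m_v$ denotes the number of neighbors of $v$ in a set $S\subseteq U$, then $\gamma(S)=\eta\sum_vm_v$.

As $K$ and $\Sigma$ are constants, the size of the network and the height of the code from Lemma~\ref{lem:keys} are polynomial. Theorem~\ref{thm:reduction} therefore gives, in polynomial time, a joint instance with $n\le J+2+(2K+1)=5J+1$, $\sw=J|V|$, and $\sep\ge|V|$.

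\paragraph{Yes instances.} Fix a labeling that satisfies all edges, and let $S$ be the set of suppliers whose answers follow it. Every customer has exactly $K$ neighbors in $S$, and they form a clique. Hence $\opt\ge\low(S)=(J-\eta K)|V|\ge(1-\epsilon)\sw$.

\paragraph{No instances.} We show that $\upp(S)\le(1+\epsilon)|V|$ for every $S$. If $\gamma(S)>J|V|$, then $\upp(S)\le1$. Otherwise, the average of $m_v$ is at most $J/\eta$. By Markov's inequality, at most an $\epsilon/(4J)$ fraction of the customers have $m_v>\ell$.

Fix $\tau=\{h_1<h_2<h_3\}$. Call $v$ \emph{$\tau$-bad} if $m_v\le\ell$ and the neighbors of $v$ in $S$ include a triangle in the classes $h_1,h_2,h_3$. In such a triangle, the labels that the first two suppliers give in entry $\tau$ agree with the pair given by the third. They therefore satisfy $e_\tau$.

Now fix all coordinates of $v$ other than $e_\tau$. The question to $h_1$ is then determined by the left endpoint of $e_\tau$, and the question to $h_2$ by the right endpoint. Label each left vertex by picking a uniformly random supplier in $S$ of class $h_1$ with the corresponding question, and reading her answer in entry $\tau$. Use an arbitrary label if there is no such supplier. Label the right vertices independently in the same way, using class $h_2$. If $e_\tau$ makes $v$ $\tau$-bad, then this labeling satisfies $e_\tau$ with probability at least $1/\ell^2$. So at most a $\sigma\ell^2$ fraction of the choices of $e_\tau$ make $v$ $\tau$-bad.

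Averaging over the other coordinates and summing over $\tau$, the fraction of customers with $\omega_v(S)>2$ is at most $\epsilon/(4J)+K^3\sigma\ell^2=\epsilon/(2J)$. As $|V|\ge|E|\ge2/\epsilon$, we get
\[
\upp(S)\le\frac\epsilon2|V|+|V|+1\le(1+\epsilon)|V| .
\]
By Theorem~\ref{thm:reduction}, $\opt\le(1+\epsilon)\sw/J$. This proves the first statement.

For the second, given $\rho<J$, choose $\epsilon$ with $\rho<J(1-\epsilon)/(1+\epsilon)$. A $\rho$-approximation that outputs a number clearly distinguishes the two cases. If it outputs a joint action $A$, compute $\upp(S_A)$, which only requires searching for triangles. This value exceeds $(1+\epsilon)|V|$ exactly on the yes instances.
\end{proof}

\subsection{Hardness Polynomial in the Number of Principals}
\label{sec:indset}

\begin{lemma}
\label{lem:trianglefree}
Every triangle-free graph on $k$ vertices has an efficiently computable code of width at most $k$ and height at most $2k^2$.
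\end{lemma}
\begin{proof}
Number the non-adjacent pairs of vertices by $e=1,2,\dots$, and give $(2e,4e-1)$ to both members of pair $e$. Then (C2) is immediate. A clique has at most two vertices, and they cannot use the same index. If $e$ is the largest index they use, their first coordinates sum to at most $4e-2$, which gives (C1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
For every $\epsilon>0$, it is $\mathrm{NP}$-hard to approximate the independence number $\alpha$ of an $N$-vertex graph within $N^{1-\epsilon}$ \cite{Has99,Zuc07}. We may assume that the graph has no isolated vertices. Let its vertices be the suppliers and its edges the customers, and let $G$ be the incidence graph, with the code from Lemma~\ref{lem:trianglefree}. Take $\kappa=0$, so that $K=1$, and set
\[
J=2(|V|+1),\qquad\gamma_u=J\big(\deg(u)-\tfrac12\big).
\]
If $S$ spans $e(S)$ edges of the original graph, then it touches $\sum_{u\in S}\deg(u)-e(S)$ edges. Therefore
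\[
\low(S)=\frac J2\big(|S|-2e(S)\big)\qquad\text{and}\qquad\upp(S)\le\low(S)+\frac J2 .
\]
Deleting one endpoint of each spanned edge shows that $|S|-2e(S)\le\alpha$, and equality holds for a maximum independent set. By Theorem~\ref{thm:reduction},
\[
\frac J2\,\alpha\ \le\ \opt\ \le\ \max_S\upp(S)\ \le\ \frac J2\,(\alpha+1).
\]
Given a $\rho$-approximation, take its numerical output, or $\upp(S_A)$ if it outputs $A$, and multiply by $2/J$. This gives a number $x\in[\alpha/\rho,\alpha+1]$, and $\max\{1,x-1\}$ lies in $[\alpha/(2\rho),\alpha]$. The theorem follows, since $k\le N^2$ and $L\le N^{O(1)}$.
\end{proof}

\section{The Power of Product Contracts}
\label{sec:algorithms}

Both of our approximation schemes divide the principals into a constant number of \emph{big} ones and the remaining \emph{small} ones. They solve linear programs for the big principals, and multiply the resulting contract by a simple function of the small principals' rewards.

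Given such a division, write $A=(A',A'')$ for the big and small parts of a joint action. Let $\rent(A')$ be the least rent of a contract that implements $A'$ in the product of the big instances alone, or $\infty$ if there is none. Adding a constant to the payments, we can implement $A'$ with any rent $u\ge\rent(A')$. With $q$ big principals, all these rents and contracts can be computed in time $(nm)^{O(q)}\poly(L)$.

\begin{lemma}
\label{lem:marginal}
For every joint action $A=(A',A'')$,
\[
\pi(A)\le w(A')+R(A'')-\max\{\rent(A'),\,c(A'')\}.
\]
\end{lemma}
\begin{proof}
Let $t$ implement $A$, and let $t'$ be obtained by averaging $t$ over the small outcomes drawn from $A''$. As the agent does not gain by changing only $A'$, the contract $t'$ implements $A'$. Its rent $u$ equals the rent of $t$ plus $c(A'')$. Thus $u\ge\max\{\rent(A'),c(A'')\}$. The principals receive $R(A)-c(A')-u=w(A')+R(A'')-u$.
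\end{proof}

\subsection{Aligned Principals Lose the Welfare of at Most One Task}
\label{sec:product}

Suppose that each $\mcI_i$ is aligned, and let $a_i^*$ maximize both $w_i$ and $R_i$. Write $R_i^*$, $C_i$, and $W_i=R_i^*-C_i\ge0$ for its expected reward, cost, and welfare. Order the principals so that $W_1\ge\dots\ge W_k$. Define the normalized reward $\phi_i(o)=r_{i,o}/R_i^*$, with $\phi_i\equiv1$ if $R_i^*=0$.

The next lemma says that rent the agent already receives can be used to cover the cost of a further task.

\begin{lemma}
\label{lem:multiply}
Let $t$ implement $A$ with rent $u$ in some instance $\mathcal J$, and let $\mcI_i$ be aligned. If $u\ge C_i+W_i$, then $t\cdot\phi_i$ implements $(A,a_i^*)$ in $\mathcal J\otimes\mcI_i$ with rent $u-C_i$.
\end{lemma}
\begin{proof}
Consider any action $(B,b)$, and let $y=\E_b[\phi_i]$. As $a_i^*$ maximizes the reward, $y\in[0,1]$. As it maximizes the welfare, $c_i(b)\ge yR_i^*-W_i=C_i-(1-y)R_i^*$. Using $c(B)\ge0$ and $R_i^*\le u$, the agent's utility is
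\[
y\E_B[t]-c(B)-c_i(b)\ \le\ yu+(1-y)R_i^*-C_i\ \le\ u-C_i .
\]
Equality holds at $(A,a_i^*)$.
\end{proof}

\begin{theorem}
\label{thm:product}
If all instances are aligned, then the contract
\[
t_O=\Big(W_1+\sum_{i=1}^kC_i\Big)\cdot\prod_{i=1}^k\phi_i(o_i)
\]
implements $(a_1^*,\dots,a_k^*)$ with rent $W_1$. Hence $\opt\ge\sw-\max_i\sw(\mcI_i)$.
\end{theorem}
\begin{proof}
Start with the empty product and the constant contract $W_1+\sum_iC_i$, and apply Lemma~\ref{lem:multiply} for $i=1,\dots,k$. Before step $i$, the rent is $W_1+\sum_{j\ge i}C_j\ge W_i+C_i$, as the lemma requires.
\end{proof}

\subsection{An Approximation Scheme for Aligned Instances}
\label{sec:ptas}

\begin{theorem}
\label{thm:ptas}
If all instances are aligned, then for every integer $q\ge1$, a contract with utility at least $\frac q{q+1}\cdot\opt$, together with an action that it implements at this utility, can be computed in time $(nm)^{O(q)}\poly(L)$.
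\end{theorem}
\begin{proof}
If $k\le q$, solve the problem exactly. Otherwise, let principals $1,\dots,q$ be big, let $\delta=W_{q+1}$, and let $A^*=(a_i^*)_{i>q}$. The bound in Lemma~\ref{lem:marginal} equals
\[
w(A')+\min\{R(A'')-\rent(A'),\ w(A'')\}.
\]
By alignment, $A''=A^*$ maximizes this expression for every $A'$. Enumerating all $A'$, we can thus find one with
\[
\opt\le w(A')+R(A^*)-u,\qquad\text{where }u=\max\{\rent(A'),c(A^*)\}.
\]
Let $t'$ implement $A'$ with rent $u+\delta\ge c(A^*)+\delta$. Every small principal has $W_i\le\delta$, so Lemma~\ref{lem:multiply} applies to each of them in turn. It shows that $t'\cdot\prod_{i>q}\phi_i$ implements $(A',A^*)$. The expected payment is $c(A')+u+\delta$, so the principals get at least $\opt-\delta$.

The contract of Theorem~\ref{thm:product} gives them at least $W_2+\dots+W_{q+1}\ge q\delta$. We output the better of the two contracts, and $\max\{\opt-\delta,q\delta\}\ge\frac q{q+1}\opt$.
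\end{proof}

\noindent\textbf{Remark.} For $q=1$, the better of two simple contracts is a $2$-approximation, and computing it requires linear programs for only one task. On aligned instances, this is an analogue of the simple-versus-optimal theorem of \cite{BILW20}. By Theorem~\ref{thm:main}, no constant-factor approximation extends to all instances, unless $\mathrm{P}=\mathrm{NP}$.

\subsection{An Additive Approximation Scheme for All Instances}
\label{sec:additive}

\begin{theorem}
\label{thm:additive}
Suppose that $\sum_i\max_or_{i,o}\le1$. For every $\epsilon\in(0,1)$, a contract with utility at least $\opt-\epsilon$ can be computed in time $(nm)^{O(\epsilon^{-10})}\poly(L,1/\epsilon)$.
\end{theorem}

The guarantee holds when the agent best responds exactly. The idea is that the total reward of the small principals is concentrated, so the contract can withhold payment unless this total passes a threshold. The agent might still aim slightly below the threshold. We therefore place it where doing so saves him little cost, and apply Lemma~\ref{lem:deltaic}. The proof is in Appendix~\ref{sec:appadditive}.

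\appendix
\section{Proofs from Section~\ref{sec:additive}}
\label{sec:appadditive}

\begin{proof}[Proof of Theorem~\ref{thm:additive}]
Let $\delta=\lceil8/\epsilon\rceil^{-2}$. Call a principal big if her largest reward exceeds $\delta^5$. There are at most $\delta^{-5}$ big principals. Let $Z$ be the realized total reward of the small principals. Under any joint action $B''$ for them, $Z$ has mean $R(B'')$ and variance at most $\sum_{i\text{ small}}(\max_or_{i,o})^2\le\delta^5$. By Chebyshev's inequality,
\begin{equation}
\label{eq:chebyshev}
\Pr\big(|Z-R(B'')|\ge\delta^2\big)\le\delta .
\end{equation}

\paragraph{Choosing the threshold.} Round each $R_i(b)$ down to a multiple of $\delta^2/k$, and let $\tilde R(B'')$ be the sum of the rounded values. Then $R(B'')-\delta^2\le\tilde R(B'')\le R(B'')$. For each multiple $y\in[-2,1]$ of $\delta^2/k$, let
\[
g(y)=\min\{c(B''):\tilde R(B'')\ge y\},
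\]
with $g(y)=\infty$ if there is no such $B''$. The function $g$ is non-negative and non-decreasing. The usual knapsack dynamic program computes it, along with minimizers $B_y$, in polynomial time. Call $y\ge-1$ \emph{flat} if $g(y)$ is finite and $g(y)-g(y-3\delta^2)\le\delta$. The algorithm chooses a joint action $A'$ for the big principals and a flat $y$ to maximize
\[
\Phi=w(A')+y-u,\qquad\text{where }u=\max\{\rent(A'),g(y)\}.
\]

We claim that $\Phi\ge\opt-4\delta$. Let $(\hat A',\hat A'')$ be an optimal action. Its welfare is non-negative, so $c(\hat A'')\le1$. Let $y_j=\tilde R(\hat A'')-3j\delta^2$. The increments $g(y_j)-g(y_{j+1})$, for $0\le j<1/\delta$, sum to at most $g(y_0)\le c(\hat A'')\le1$. So one of these $y_j$ is flat. It satisfies $y_j\ge R(\hat A'')-4\delta$ and $g(y_j)\le c(\hat A'')$. The claim now follows from Lemma~\ref{lem:marginal}.

\paragraph{The contract.} Let $t'$ implement $A'$ with rent $u$. Since $R(A')+y\le R(A')+R(B_y)\le1$, we have $\Phi\le1$ and
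\[
u\le\E_{A'}[t']=u+c(A')=R(A')+y-\Phi\le1+4\delta\le2 .
\]
Let $t$ pay according to $t'$ if $Z>y-\delta^2$, and pay nothing otherwise. Under $(A',B_y)$, this test is passed with probability at least $1-\delta$, by \eqref{eq:chebyshev}. So this action gives the agent at least $u-g(y)-2\delta$. It gives the principals at least $R(A')+y-\E_{A'}[t']=\Phi$.

Consider any action $(B',B'')$, and let $p$ be its probability of passing the test. The agent's utility is
\[
p\E_{B'}[t']-c(B')-c(B'')\le pu-c(B'').
\]
If $\tilde R(B'')\ge y-3\delta^2$, then this is at most $u-g(y)+\delta$, because $y$ is flat. Otherwise, $R(B'')<y-2\delta^2$, so $p\le\delta$ by \eqref{eq:chebyshev}. The utility is then at most $2\delta\le u-g(y)+2\delta$. Thus $(A',B_y)$ is within $4\delta$ of the agent's maximum.

The algorithm outputs $(1-\alpha)t+\alpha r$ with $\alpha=2\sqrt\delta$. By Lemma~\ref{lem:deltaic}, the principals' utility is at least
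\[
(1-\alpha)(\Phi-\alpha)\ \ge\ \Phi-2\alpha\ \ge\ \opt-4\delta-4\sqrt\delta\ \ge\ \opt-\epsilon .
\]
The running time follows since there are $O(\epsilon^{-10})$ big principals.
\end{proof}

\end{document}
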